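\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Stat}{\mathsf{Stat}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Mov}{\mathsf{Mov}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\payoff}{\mathsf{payoff}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\dev}{\mathsf{Dev}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\defn}[1]{\paragraph{\bf #1.}}

\title{Robust Equilibria in Mean-Payoff Games:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brenguier proved that deciding whether a concurrent mean-payoff game has a
pure robust equilibrium is \PSPACE-complete. His upper bound relies on an
algorithm for multidimensional games with mixed limit objectives and on the
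geometry of their Pareto curves. We give a short proof that uses neither.
Robustness says that the payoff vector of each play lies in a box determined by
the players who deviated. We show that a box can be enforced from all states
exactly when certain one-dimensional games, stopped at their first cycle, are
won. One finite family of such games serves for all translates of the box.
This fact bounds the size of the equilibrium payoff and also gives the
algorithm. The upper bound requires only backward induction and basic linear
algebra, and it holds for succinct transition functions as well.
\end{abstract}

\section{Introduction}

A protocol shared by many users has to withstand both collusion and faults.
Robust equilibria~\cite{ADGH06} express the two requirements. A strategy
profile is \emph{resilient} if no small coalition can raise the payoff of one
of its members, and it is \emph{immune} if no small coalition can do much harm
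to an outsider. Brenguier~\cite{Bre16} showed that, for pure strategies in
concurrent mean-payoff games, the existence of a profile with both properties
is a \PSPACE-complete problem. We give a simpler, self-contained proof of this
theorem.

The difficulty is in the upper bound. After a deviation, the remaining players
must hold the payoffs of the deviators down and keep their own payoffs up, all
at once. The levels to be respected depend on the payoff of the equilibrium,
which is an unknown real vector.

\paragraph*{Example}
A server chooses, at each step, which of two clients to serve, so that the
reward vector is $(1,0)$ or $(0,1)$. The payoff of a client is the limit
inferior of its average reward. The payoff vector $(\frac23,\frac23)$ cannot be
obtained, and the direction $\lambda=(1,1)$ certifies this: the scalar product
of $\lambda$ with any average reward is $1<\frac43$. The direction $(-1,-1)$
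seems to exclude $(0,0)$ in the same way. Yet the server does obtain $(0,0)$ if
it serves the clients in turn for rapidly growing periods, because the two
limits are then approached at different times. We will see that the right
certificates are the directions with \emph{at most one negative coordinate}.

\paragraph*{Related works and comparison with the original proof}
The only earlier proof we know is that of~\cite{Bre16}. It turns a game with
$n$ players into a two-player deviator game with $4n$ weight functions, some
evaluated by limit inferior and some by limit superior. It then invokes two
substantial results. A theorem of Brenguier and Raskin on Pareto
curves~\cite{BR15} bounds the size of the thresholds, and the \textsf{coNP}
algorithm of Velner et al.~\cite{VCDHRR15} solves the game for one set of
deviators at a time. Polyhedral descriptions of achievable payoffs also
underlie later size bounds for other solution concepts~\cite{BRB22,GLNSW23}.

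From~\cite{Bre16} we keep the notion of deviator, the recursion on the set of
deviators, and the idea of the hardness reduction. We replace the two imported
theorems, and the multidimensional encoding that leads to them, by one direct
argument. Its ingredients have their own history. Stopping a game at its first
cycle is due to Ehrenfeucht and Mycielski~\cite{EM79}; see also~\cite{AR17}.
Steering an average towards a convex set is Blackwell's method~\cite{Bla56}.
Chatterjee and Velner~\cite{CV13} used it on graphs, with blocks of growing
length and integer separating vectors, for lower bounds with a given threshold.
Serving several limit superior objectives in turn comes from~\cite{VCDHRR15}.
What we add is a characterisation of two-sided bounds by a finite set of
directions that \emph{does not depend on the threshold}. Thanks to this
independence, the Pareto curve never has to be described.

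\paragraph*{Contributions}
In Section~\ref{sec:dev}, we restate robustness in terms of boxes. In
Section~\ref{sec:box}, we reduce box objectives to finite cycle games. In
Section~\ref{sec:fixed}, we deduce the size bound on payoffs and the polynomial
space algorithm. In Section~\ref{sec:hard}, we prove the lower bound. We take
for granted only the determinacy of finite games, Cramer's rule, the fact that
a polyhedral cone containing no line is generated by its extreme
rays~\cite{Sch86}, and the \PSPACE-hardness of quantified Boolean
formulas~\cite{SM73}. The separate results of~\cite{Bre16} on randomised
strategies are not considered here.

\section{Definitions}\label{sec:def}

\subsection{Weighted concurrent games}

\defn{Concurrent games}
A \emph{game} has a finite set $\Stat$ of states, an initial state $s_0$,
players $\Agt=\{1,\dots,n\}$, and a finite set $\Act$ of actions. At state $s$,
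player $A$ may use the actions of a nonempty set $\Mov(s,A)\subseteq\Act$. A
\emph{move} at $s$ is a tuple $a\in\prod_A\Mov(s,A)$, and it leads to the state
$\Tab(s,a)$. Each state has a weight vector $w(s)\in\mathbb{Z}^n$. We fix an
integer $W\ge1$ that bounds all weights in absolute value. The game is
\emph{turn-based} if at each state at most one player has a choice.

\defn{Plays and payoffs}
A \emph{play} is an infinite sequence $\rho=\rho_0a_0\rho_1a_1\cdots$ in which
$a_i$ is a move at $\rho_i$ and $\rho_{i+1}=\Tab(\rho_i,a_i)$. A \emph{history}
is a prefix of a play that ends in a state. For a finite sequence $c$ of
states, $w(c)$ is the sum of their weight vectors and $\avg(c)=w(c)/|c|$. The
vector $\payoff(\rho)\in[-W,W]^n$ is given by
\[
 \payoff_A(\rho)=\liminf_{T\to\infty}\avg_A(\rho_0\cdots\rho_{T-1}).
\]
It does not change when a prefix of $\rho$ is removed.

\defn{Strategies}
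A \emph{strategy} of a player maps each history to one of the actions available
to that player at its last state. Strategies are thus pure, they observe past
actions, and their memory is unrestricted. A \emph{profile} $\sigma$ consists
of one strategy per player, and we view it as a map from histories to moves. It
generates a single play from $s_0$, its \emph{outcome}, whose payoff vector we
denote by $\payoff(\sigma)$. The profile $(\sigma_{-C},\sigma'_C)$ follows
$\sigma'$ for the players of $C\subseteq\Agt$ and $\sigma$ for the others.

\subsection{Equilibria notions}

\defn{Robust equilibrium~\cite{ADGH06,Bre16}}
A profile $\sigma$ is \emph{$(k,t,r)$-robust} if the following hold for all
$C\subseteq\Agt$, all $\sigma'_C$ and all players $A$:
\begin{itemize}
\item (resilience) if $|C|\le k$ and $A\in C$, then
 $\payoff_A(\sigma_{-C},\sigma'_C)\le\payoff_A(\sigma)$;
\item (immunity) if $|C|\le t$ and $A\notin C$, then
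 $\payoff_A(\sigma_{-C},\sigma'_C)\ge\payoff_A(\sigma)-r$.
\end{itemize}
Asking for coalitions of size exactly $k$ and $t$ gives the same notion when
$k\le n$ and $t<n$, since a member of a coalition may keep its strategy. For
larger values the exact-size condition is empty, as ours is for $k=0$ and for
$t=r=0$ respectively.

\defn{Robustness problem}
The input is a game, natural numbers $k,t$ and a rational $r$. The question is
whether some profile is $(k,t,r)$-robust. If $r<0$ the answer is no, because of
$C=\varnothing$. Otherwise we multiply $r$ and the weights by the denominator
of $r$. From now on we therefore assume $r\in\mathbb{N}$.

Numbers are written in binary, and $\Tab$ is a table of the moves available at
each state. In particular turn-based games have small descriptions, which the
lower bound requires both here and in~\cite{Bre16} (see the appendix). Our
upper bound also holds for any other description of $\Tab$ that can be
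evaluated in polynomial space, such as a circuit.

\section{Deviators and boxes}\label{sec:dev}

We first express robustness as a condition on individual plays.

\defn{Deviators~\cite{Bre16}}
For moves $a$ and $b$, let $\dev(a,b)=\{A\mid a_A\ne b_A\}$. For a play
$\rho=\rho_0a_0\rho_1\cdots$ and a profile $\sigma$, let
$\dev(\rho,\sigma)=\bigcup_i\dev(\sigma(\rho_0a_0\cdots\rho_i),a_i)$.

\defn{Boxes}
The box $Q_D$ describes how far payoffs may move when the set of deviators is
$D$. We set $Q_\varnothing=\{0\}$, and for $D\neq\varnothing$ we set
$Q_D=\prod_A[-l_A,h_A]$, where
\[
 l_A=\begin{cases} r&\text{if $|D|\le t$ and $A\notin D$,}\\
                   2W&\text{otherwise,}\end{cases}
 \qquad
 h_A=\begin{cases} 0&\text{if $|D\cup\{A\}|\le k$,}\\
                   2W&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:boxes}
Let $p\in\R^n$. A profile $\sigma$ is $(k,t,r)$-robust with payoff $p$ if, and
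only if, $\payoff(\rho)\in p+Q_{\dev(\rho,\sigma)}$ for every play $\rho$
from $s_0$.
\end{lemma}
\begin{proof}
The only play without deviators is the outcome of $\sigma$, and for this play
the condition reads $\payoff(\sigma)=p$. Consider any other play $\rho$, with
set of deviators $D$. It is the outcome of some $(\sigma_{-C},\sigma'_C)$
exactly when $D\subseteq C$. Such a $C$ can be chosen with $|C|\le k$ and
$A\in C$ exactly when $|D\cup\{A\}|\le k$. It can be chosen with $|C|\le t$ and
$A\notin C$ exactly when $|D|\le t$ and $A\notin D$. So the bounds $0$ and $-r$
in $Q_D$ are the constraints that resilience and immunity put on $\rho$. The
bounds $\pm2W$ hold for the difference of any two payoffs.\qed
\end{proof}

\section{Reduction of box objectives to cycle games}\label{sec:box}

In this section we fix a set $D\subseteq\Agt$, a vector $p\in\R^n$, and the box
$X=p+Q_D$. We determine when a player can force the payoff vector into $X$
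against an opponent.

\subsection{Cycle games}

\defn{Arenas}
An \emph{arena} is a set $U\subseteq\Stat$ in which every state has at least
one \emph{option}, an option being a nonempty subset of $U$. In each round, Eve
chooses an option of the current state and Adam chooses the next state in that
option. Eve \emph{ensures} $X$ from $u$ if she has a strategy from $u$ all of
whose outcomes have their payoff vector in $X$.

\defn{Directions and good cycles}
A \emph{direction} is a vector $\lambda\in\R^n$ with at most one negative
coordinate. By a \emph{cycle} we mean any nonempty sequence of distinct states.
A cycle $c$ is \emph{$\lambda$-good} if
$\lambda\cdot\avg(c)\ge\min_{x\in X}\lambda\cdot x$, and \emph{$\lambda$-bad}
otherwise. The minimum is reached at a corner, so $c$ is $\lambda$-good exactly
when
\begin{equation}\label{eq:good}
 |c|\,\lambda\cdot p\ \le\ \lambda\cdot\bigl(w(c)-|c|\,q\bigr)
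 \quad\text{for some corner $q$ of $Q_D$.}
\end{equation}
The number $|c|$ and the entries of $w(c)-|c|\,q$ are integers of absolute
value at most $H=|\Stat|\,(3W+r)$.

\defn{Cycle game}
The game $\Cyc(u,\lambda)$ is played in the arena from $u$ and stops as soon as
a state repeats. The states from its first occurrence up to, but excluding, the
second form a cycle. Eve wins if this cycle is $\lambda$-good, and Adam wins
otherwise. There are at most $|U|$ rounds, so one of them has a winning
strategy. The next lemma, which goes back to~\cite{EM79}, turns it into a
strategy for infinite plays.

\begin{lemma}\label{lem:erase}
If Eve (resp.\ Adam) wins $\Cyc(u,\lambda)$, then this player has a strategy
from $u$ under which the states of every finite prefix, counted with
multiplicity, split into $\lambda$-good (resp.\ $\lambda$-bad) cycles and at
most $|U|$ remaining states.
\end{lemma}
\begin{proof}
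The player keeps a record of the play and applies the winning strategy to the
record. Whenever a state repeats in the record, the cycle just closed is erased
and the record is cut back to the first occurrence of that state. The record
thus remains a history of $\Cyc(u,\lambda)$ compatible with the winning
strategy. Hence each erased cycle is won by the player, and at most $|U|$
states are left unerased.\qed
\end{proof}

\subsection{Small directions}

We now show that finitely many directions suffice, whatever $p$ is. Both of our
size bounds come from the following standard fact. Note that $f$ may have real
coefficients and that the number of inequalities plays no role.

\begin{lemma}\label{lem:cramer}
Let a cone in $\R^d$, $d\ge2$, be defined by finitely many inequalities
$g\cdot v\ge0$ whose coefficients are integers of absolute value at most
$L\ge1$. If a linear form $f$ is positive somewhere on the cone, then it is
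positive at an integer point of the cone with entries of absolute value at most
$(dL)^d$.
\end{lemma}
\begin{proof}
Intersect the cone with a closed orthant containing a point of the cone where
$f>0$. This adds inequalities with coefficients in $\{-1,0,1\}$. The new cone
contains no line, so it is generated by its extreme rays, and $f$ is positive
on one of them. This ray lies on a line defined by $d-1$ independent equations
$g\cdot v=0$. By Cramer's rule, the ray contains a nonzero vector whose entries
are, up to sign, minors of order $d-1$ of these equations. They are at most
$(d-1)!\,L^{d-1}$ in absolute value.\qed
\end{proof}

Let $M=((n+1)H)^{n+1}$, and let $\Lambda$ be the set of integer directions in
$[-M,M]^n$. This set depends neither on $p$ nor on $D$.

\begin{lemma}\label{lem:directions}
For every direction $\lambda$ there is $\lambda'\in\Lambda$ such that every
$\lambda'$-good cycle is $\lambda$-good.
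\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of $\lambda$-bad cycles, which we may assume nonempty.
Choose $B$ such that $\lambda_A\ge0$ for all $A\ne B$. Consider the cone of all
$(\mu,z)\in\R^{n}\times\R$ such that $\mu_A\ge0$ for $A\neq B$ and
\[
 \mu\cdot\bigl(w(c)-|c|\,q\bigr)\le|c|\,z
 \quad\text{for all $c\in\Gamma$ and all corners $q$ of $Q_D$.}
\]
It contains $(\lambda,z)$ for $z=\max_{c,q}\lambda\cdot(\avg(c)-q)$, and this
$z$ is smaller than $\lambda\cdot p$ by~\eqref{eq:good}. Apply
Lem.~\ref{lem:cramer} to the form $f(\mu,z)=\mu\cdot p-z$. We obtain a point
$(\lambda',z')$ of the cone with $\lambda'\in\Lambda$ and
$z'<\lambda'\cdot p$. By~\eqref{eq:good} again, every cycle of $\Gamma$ is
$\lambda'$-bad.\qed
\end{proof}

\subsection{Correctness of the reduction}

Intuitively, Eve always plays the cycle game whose direction points from the
current average towards the box. She attends to all lower bounds permanently,
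but to only one upper bound at a time. This is why one negative coordinate is
enough.

\begin{theorem}\label{thm:box}
Eve ensures $X$ from every state of an arena $U$ if, and only if, she wins
$\Cyc(u,\lambda)$ for all $u\in U$ and all $\lambda\in\Lambda$.
\end{theorem}
\begin{proof}
We write $S_T$ for the sum of the weight vectors of the first $T$ states of a
play. Norms and distances are Euclidean.

\smallskip\noindent\fbox{$\Rightarrow$}
Suppose that Adam wins $\Cyc(u,\lambda)$. Let him use Lem.~\ref{lem:erase}
against a strategy that ensures $X$ from $u$, and let $x\in X$ be the payoff of
the resulting play. As there are finitely many cycles,
\[
 \limsup_T\ \lambda\cdot S_T/T\ <\ \min_{x'\in X}\lambda\cdot x'
 \ \le\ \lambda\cdot x .
\]
Choose $B$ such that $\lambda_A\ge0$ for all $A\ne B$, and a sequence of times
along which coordinate $B$ of $S_T/T$ tends to $x_B$. Along this sequence, each
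other coordinate $A$ has limit inferior at least $x_A$. Hence
$\limsup_T\lambda\cdot S_T/T\ge\lambda\cdot x$, a contradiction.

\smallskip\noindent\fbox{$\Leftarrow$}
By Lem.~\ref{lem:directions}, Eve wins $\Cyc(u,\lambda)$ for every $u\in U$ and
every direction $\lambda$. Write $X=\prod_A[\alpha_A,\beta_A]$, and let $K$
bound $\|x-w(s)\|$ for $x\in X$ and $s\in U$. For each player $B$, define the
convex set
\[
 X_B=\{x\in\R^n\mid x_A\ge\alpha_A\text{ for all $A$, and }x_B\le\beta_B\}
 \ \supseteq\ X .
\]

\emph{One upper bound.}
We build a strategy $\tau_B$ that guarantees, from any state and for all $T$,
\begin{equation}\label{eq:approach}
 \operatorname{dist}(S_T,\,T X_B)\le\kappa\,T^{3/4},
\end{equation}
where $\kappa$ depends only on $K$ and $|U|$. Cut the play into blocks, block
$i$ consisting of $i$ states. Put $T_i=i(i+1)/2$ and
$\delta_i=\operatorname{dist}(S_{T_i},T_iX_B)$, so that $\delta_0=0$.

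At the first state $u$ of block $i$, let $y$ be the point of $T_{i-1}X_B$
nearest to $S_{T_{i-1}}$, and let $\lambda=y-S_{T_{i-1}}$. If $i=1$ then
$\lambda=0$. Otherwise $T_{i-1}X_B$ is a product of intervals of which only one
is bounded above. In both cases $\lambda$ is a direction, and
$\|\lambda\|=\delta_{i-1}\le KT_{i-1}\le Ki^2/2$. During the block, Eve follows
the strategy that Lem.~\ref{lem:erase} provides for $\Cyc(u,\lambda)$.

Let $x\in X$ minimise $\lambda\cdot x$, and let $e$ be the sum of $x-w(s)$ over
the states $s$ of the block. Then $\|e\|\le Ki$. The contribution of a
$\lambda$-good cycle to $\lambda\cdot e$ is at most $0$, so
$\lambda\cdot e\le|U|K\|\lambda\|$. By convexity $y+ix\in T_iX_B$, and
$y+ix-S_{T_i}=\lambda+e$. Therefore
\[
 \delta_i^2\ \le\ \|\lambda\|^2+2\lambda\cdot e+\|e\|^2
 \ \le\ \delta_{i-1}^2+(|U|+1)K^2i^2 .
\]
Summing gives $\delta_i^2\le(|U|+1)K^2i^3$. For $T_i\le T<T_{i+1}$, the
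distance in~\eqref{eq:approach} is at most $\delta_i+Ki$, and $i\le\sqrt{2T}$.
This proves~\eqref{eq:approach}.

\emph{All upper bounds.}
Eve now plays in phases. Phase $m$ lasts $m!$ rounds, and in it she starts
$\tau_B$ afresh for the player $B\equiv m\pmod n$. Let $T$ be a time in phase
$m$, so that $m=O(\log T)$. Applying~\eqref{eq:approach} to each phase begun so
far, coordinate $A$ of $S_T$ is at least
$T\alpha_A-m\kappa T^{3/4}=T\alpha_A-o(T)$. Thus the payoff of each player $A$
is at least $\alpha_A$.

The phases before phase $m$ last $o(m!)$ rounds in total. So
by~\eqref{eq:approach}, at the end of a phase played with $\tau_B$, coordinate
$B$ of $S_T/T$ is at most $\beta_B+o(1)$. Each $B$ has infinitely many such
phases, and its payoff is a limit inferior, so this payoff is at most
$\beta_B$.\qed
\end{proof}

\section{Fixed sets of deviators}\label{sec:fixed}

We return to the concurrent game. The set of deviators can only grow along a
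play, so, as in~\cite{Bre16}, we treat one set at a time and use recursion for
the larger ones.

\defn{Winning states}
Let $p\in\R^n$ and $D\subseteq\Agt$. A profile $\sigma$ is \emph{$D$-winning}
from $s$ if every play $\rho$ from $s$ satisfies
$\payoff(\rho)\in p+Q_{D\cup\dev(\rho,\sigma)}$. Let $\Win_p(D)$ be the set of
states from which such a profile exists. By Lem.~\ref{lem:boxes}, there is a
robust equilibrium with payoff $p$ exactly when $s_0\in\Win_p(\varnothing)$.

\defn{Safe moves}
Let $U\subseteq\Stat$. A move $a$ at $u\in U$ is \emph{safe} (for $p$, $D$ and
$U$) if every move $b$ at $u$ satisfies
\[
 \Tab(u,b)\in\begin{cases}
  U&\text{if }\dev(a,b)\subseteq D,\\
  \Win_p(D\cup\dev(a,b))&\text{otherwise.}\end{cases}
\]
A safe move $a$ gives $u$ the option
$\{\Tab(u,b)\mid\dev(a,b)\subseteq D\}$, which contains $\Tab(u,a)$. If every
state of $U$ has a safe move, these options make $U$ an arena.

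\begin{lemma}\label{lem:rec}
A state $s$ belongs to $\Win_p(D)$ if, and only if, it belongs to a set $U$
such that:
\begin{enumerate}
\item[(a)] every state of $U$ has a safe move;
\item[(b)] in the resulting arena, with the box $p+Q_D$, Eve wins
 $\Cyc(u,\lambda)$ for all $u\in U$ and all $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Thm.~\ref{thm:box}, condition (b) says that Eve ensures $p+Q_D$ from every
state of $U$.

\smallskip\noindent\fbox{$\Rightarrow$}
Take $U=\Win_p(D)$. Let $\sigma$ be $D$-winning from $u$, let $a=\sigma(u)$,
and let $b$ be any move at $u$. Since payoffs ignore prefixes, the profile
$h\mapsto\sigma(u\,b\,h)$ is $(D\cup\dev(a,b))$-winning from $\Tab(u,b)$. Hence
$a$ is safe, which gives (a). Moreover, if $\dev(a,b)\subseteq D$, we again
hold a $D$-winning profile at the next state. So Eve can follow $\sigma$
forever in the arena. She picks the option of the prescribed move $a$, and she
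reads Adam's answer as a move $b$ with $\dev(a,b)\subseteq D$. The resulting
play has all its deviators in $D$, so its payoff is in $p+Q_D$.

\smallskip\noindent\fbox{$\Leftarrow$}
Fix a strategy of Eve that ensures $p+Q_D$ from $s$. As long as all deviators
are in $D$, the profile prescribes a safe move that gives the option she
chooses. If this lasts forever, the payoff is in $p+Q_D$. Otherwise, at the
first step where a move $b$ is played instead of $a$ with
$D'=D\cup\dev(a,b)\ne D$, the play enters $\Win_p(D')$ by safety. The profile
then switches to a $D'$-winning one. Since payoffs ignore prefixes, the profile
so defined is $D$-winning from $s$.\qed
\end{proof}

In this recursion, $p$ is only ever used to test inequalities of the
form~\eqref{eq:good}. These are linear in $p$ and have small coefficients,
which bounds the size of $p$. Let $M'=((n+1)nMH)^{n+1}$. We call a vector
\emph{small} if it is of the form $y/z$, with $y\in\mathbb{Z}^n$ and
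$z\ge1$ an integer, and with $z$ and all $|y_A|$ at most $M'$.

\begin{lemma}\label{lem:small}
For every $p\in\R^n$ there is a small $p'$ such that
$\Win_p(D)\subseteq\Win_{p'}(D)$ for all $D$.
\end{lemma}
\begin{proof}
Consider the inequalities
\[
 |c|\,\lambda\cdot y\ \le\ z\,\lambda\cdot\bigl(w(c)-|c|\,q\bigr)
\]
in the unknowns $(y,z)$, where $\lambda\in\Lambda$, $c$ is a cycle, and $q$ is
a corner of some $Q_D$. Their coefficients are integers of absolute value at
most $nMH$. Keep those that $(p,1)$ satisfies, and apply Lem.~\ref{lem:cramer}
to the cone they define and the form $f(y,z)=z$. This gives a small $p'=y/z$.
By~\eqref{eq:good}, for all $D$ and all $\lambda\in\Lambda$, a cycle that is
$\lambda$-good for $p+Q_D$ is $\lambda$-good for $p'+Q_D$.

We conclude by downward induction on $D$. If the inclusion holds for all strict
supersets of $D$, then moves that are safe for $p$ are safe for $p'$. So Eve
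keeps her options and her good cycles, and a set $U$ that satisfies
Lem.~\ref{lem:rec} for $p$ also satisfies it for $p'$.\qed
\end{proof}

\begin{theorem}\label{thm:upper}
The robustness problem is in \PSPACE.
\end{theorem}
\begin{proof}
By Lem.~\ref{lem:boxes} and Lem.~\ref{lem:small}, it suffices to test whether
$s_0\in\Win_p(\varnothing)$ for each small $p$. Both $M$ and $M'$ have
$O(n^2\log(nH))$ bits, so the small vectors and the elements of $\Lambda$ can
be enumerated in polynomial space.

To test whether $s\in\Win_p(D)$, we apply Lem.~\ref{lem:rec}. We enumerate the
sets $U$ containing $s$ and check (a). Then, for each $u$ and $\lambda$, we
solve $\Cyc(u,\lambda)$ by a depth-first search of its at most $|\Stat|$
rounds, enumerating the safe moves $a$ for Eve and the moves $b$ with
$\dev(a,b)\subseteq D$ for Adam. Testing whether a move is safe takes recursive
calls, all on strict supersets of $D$. Hence at most $n+1$ calls are nested.
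Each of them stores $D$, $U$, $\lambda$, one branch of the search, and a
constant number of further states and moves. The total space is
polynomial.\qed
\end{proof}

\section{Hardness}\label{sec:hard}

The reduction is a shortened form of the one in~\cite{Bre16}. The idea is that
the set of deviators can store a valuation.

\begin{theorem}
The robustness problem is \PSPACE-complete. It is already hard for turn-based
games with $t=r=0$, in which all weights are $0$ except for some weights $1$ on
sink states.
\end{theorem}
\begin{proof}
Membership is Thm.~\ref{thm:upper}. For hardness, let $\phi$ be a closed
quantified Boolean formula with variables $x_1,\dots,x_m$, quantified in this
order, whose matrix is a conjunction of nonempty clauses. The players are
Prover, Refuter, and one player $P_\ell$ for each of the $2m$ literals $\ell$.
There are two sinks $\bot$ and $\top$, and the game runs as follows.
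\begin{enumerate}
\item For $i=1,\dots,m$, a literal $\ell\in\{x_i,\lnot x_i\}$ is declared
 \emph{false}, by Prover if $x_i$ is existential and by Refuter otherwise. Then
 $P_\ell$ either goes to $\bot$ or lets the game continue.
\item Refuter picks a clause, Prover picks a literal $\ell$ of this clause, and
 $P_\ell$ chooses between $\bot$ and $\top$.
\end{enumerate}
The states record only the current step and the clause or literal just picked,
so the game has polynomial size. Refuter has weight $1$ on $\top$, every other
player has weight $1$ on $\bot$, and all other weights are $0$. We take $k=m+1$
and $t=r=0$, so immunity holds trivially. We show that $\phi$ is true if, and
only if, some profile is robust.

\smallskip\noindent\fbox{$\Rightarrow$}
Let every $P_\ell$ always go to $\bot$, and let Refuter play arbitrarily.
Prover chooses the existential variables so that the matrix holds, and then
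picks a true literal of the chosen clause. The outcome ends in $\bot$, so only
Refuter could gain from a deviation, and only by reaching $\top$. A coalition
that achieves this for one of its members must contain Refuter and the players
of the $m$ false literals, since each of the latter has to let the game
continue. If its size is at most $m+1$, it contains nobody else. Then Prover
picks a true literal, whose player is outside the coalition and goes to $\bot$.
So no such coalition exists.

\smallskip\noindent\fbox{$\Leftarrow$}
Suppose that $\phi$ is false, and let $\sigma$ be any profile. If its outcome
ends in $\top$, the last player to choose gains by going to $\bot$ instead.
Otherwise Refuter has payoff $0$. Consider then the play in which Prover
follows $\sigma$, Refuter chooses the universal variables so that the matrix
fails and picks a false clause, and the literal players always avoid $\bot$. It
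ends in $\top$. The literal picked in the clause is one of the $m$ false
literals, so the deviators are among Refuter and the players of these literals.
This coalition of size $m+1$ raises the payoff of Refuter. In both cases
$\sigma$ is not resilient.\qed
\end{proof}

\appendix
\section{Appendix for Section~\ref{sec:def}}

This appendix explains our choice of encoding and is not used in the proof.
In~\cite{Bre16}, $\Tab$ is defined on all of $\Stat\times\Act^\Agt$. The
reduction given there, like ours, builds a turn-based game with linearly many
players, so it is polynomial only if that whole table is not written out. Some
such convention is unavoidable unless the polynomial hierarchy collapses,
because with the whole table the problem is in $\Sigma_2^{\mathsf P}$.

Indeed, if $|\Act|\ge2$ (the other case is trivial), the input then has size at
least $2^n$. We guess a small $p$ and a set $U_D$ for every $D$, with
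$s_0\in U_\varnothing$. We require each $U_D$ to satisfy (a) and (b) of
Lem.~\ref{lem:rec}, with $U_{D'}$ in place of $\Win_p(D')$ in the definition of
safe moves. The sets $U_D=\Win_p(D)$ pass this test, by the proof of that
lemma. Conversely, sets that pass it satisfy $U_D\subseteq\Win_p(D)$, by
downward induction. Condition (a) is checked in polynomial time. By
Lem.~\ref{lem:erase}, each cycle game has the same winner as a one-dimensional
mean-payoff game with a rational threshold, and deciding this winner is in
$\mathsf{NP}\cap\mathsf{coNP}$~\cite{ZP96}. Hence the whole test is in
$\mathsf{coNP}$.

\end{document}
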